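\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\newcommand{\bfsig}{{\boldsymbol{\sigma}}}
\newcommand{\bsK}{{[\bfsig]_K}}
\newcommand{\sK}{{[\sigma]_K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Hilbertian subfields of random Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bary-Soroker and Fehm proved that random Galois subextensions of a Galois
extension of a countable Hilbertian field are Hilbertian.
We give a short elementary proof, which shows that all intermediate fields
are Hilbertian as well.
\end{abstract}

\maketitle

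\section{Introduction}
\noindent
A field $K$ is {\bf Hilbertian} if it satisfies the conclusion of Hilbert's
irreducibility theorem: each irreducible $f\in K[X,Y]$, monic and separable
in $Y$, has an irreducible specialization $f(a,Y)\in K[Y]$ for infinitely
many $a\in K$. The standard reference is \cite{FriedJarden}.

Fix a separable closure $K_s$ of $K$ and put $\Gal(K)=\Gal(K_s/K)$.
Given $\bfsig=(\sigma_1,\dots,\sigma_e)\in\Gal(K)^e$, let $\bsK$ be the
smallest closed normal subgroup of $\Gal(K)$ containing
$\sigma_1,\dots,\sigma_e$. If $K\subseteq L\subseteq K_s$, then
\[
 L\bsK=\{a\in L\mid \tau a=a\mbox{ for all }\tau\in\bsK\}
\]
is a subfield of the Galois extension $K_s\bsK$ of $K$.
The words {\bf almost all} refer to the Haar measure of $\Gal(K)^e$.

Suppose that $K$ is countable and Hilbertian. By a theorem of Jarden
\cite{Jarden}, almost all of the fields $K_s\bsK$ are Hilbertian.
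Bary-Soroker and Fehm \cite[Theorem~1.1]{BF} obtained the same conclusion
for $L\bsK$, where $L$ is any given Galois extension of $K$.

This note gives a simpler proof of their theorem. The proof yields a
stronger statement, in which the exceptional set does not depend on $L$
and the fields need not be Galois over $K$.

\begin{theorem}\label{thm:main}
Suppose that $K$ is a countable Hilbertian field and $e\geq1$.
For almost all $\bfsig\in\Gal(K)^e$, every field $P$ with
$K\subseteq P\subseteq K_s\bsK$ is Hilbertian.
In particular, for these $\bfsig$ the field $L\bsK$ is Hilbertian for every
Galois extension $L/K$.
\end{theorem}

In the terminology of \cite{FehmPetersen} and \cite{BFW}, the theorem says
that $K_s\bsK/K$ is almost surely an $\mathcal{H}$-extension. We are not
aware of an earlier proof of this stronger statement.

The proof in \cite{BF} rests on a dichotomy derived from Ramsey's theorem.
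Either $L\bsK/K$ is small, and the Hilbertianity of small extensions is
quoted, or $L\bsK$ contains infinitely many linearly disjoint Galois
extensions of equal degree of some finite extension of $K$. In the second
case a sequence of twisted wreath products is realized inductively on top of
these extensions, and the Borel--Cantelli lemma is combined with a
Hilbertianity criterion of Haran \cite{Haran}.

We keep two ideas from that proof. The first is to make the conjugates of a
specialization independent by a linear change of variables. This is a form
of Weil's restriction of scalars, which enters \cite{BF} through
\cite[Lemma~3.1]{Haran}. The second is to let different conjugates of one
automorphism perform different tasks, as in \cite[Lemma~4.1]{BF}.

The simplification also has two sources. First, no linearly disjoint family
is needed inside $P$. A single $\alpha\in P$ of large degree suffices,
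because varying the specialization within $K(\alpha)$ already gives
arbitrarily many independent trials. Such an $\alpha$ exists whenever $P/K$
is infinite, so Ramsey's theorem and small extensions play no role. Second,
we follow the roots of the specialized polynomial rather than its Galois
group. This lets us check the definition of Hilbertianity directly, with no
wreath products and no criterion. The only input from the theory of
Hilbertian fields is the basic Proposition~\ref{prop:hilbert}, on which
\cite{BF} relies as well.

\section{Measure theory}
\noindent
All group actions are on the left. Our one probability estimate is the
following count.

\begin{lemma}\label{lem:count}
Let $H$ be an open subgroup of a profinite group with probability Haar
measure $\mu$. Suppose that $H$ acts continuously on sets $R_1,\dots,R_m$,
each with $q$ elements, and that the action on $R_1\times\dots\times R_m$ is
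transitive. If $v_k,w_k\in R_k$ for $k=1,\dots,m$, then
\[
 \mu\left(\{\eta\in H\mid \eta v_k\neq w_k\mbox{ for all }k\}\right)
 =(1-1/q)^m\mu(H).
\]
\end{lemma}

\begin{proof}
The map $\eta\mapsto(\eta v_1,\dots,\eta v_m)$ from $H$ to
$R_1\times\dots\times R_m$ is onto. Its $q^m$ fibers are cosets of one open
subgroup, so they have equal measure. The set in question is the union of
$(q-1)^m$ of them.
\end{proof}

\section{Hilbertian fields}
\noindent
The Hilbertian property extends to several variables and to finite separable
extensions:

\begin{proposition}[{\cite[Proposition 13.2.2 and Corollary 12.2.3]{FriedJarden}}]
\label{prop:hilbert}
Let $M$ be a finite separable extension of a Hilbertian field $K$ and let
$\bT=(T_1,\dots,T_r)$ be variables. Let $h\in M[\bT,Z]$ be irreducible, and
monic and separable in $Z$, and let $0\neq c\in M[\bT]$. Then there is
$\bt\in K^r$ such that $c(\bt)\neq0$ and $h(\bt,Z)$ is irreducible over $M$.
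In particular, $M$ is Hilbertian.
\end{proposition}

We apply this to several copies of one polynomial at once.

\begin{lemma}\label{lem:spec}
Let $M\subseteq K_s$ be a finite extension of a Hilbertian field $K$. Let
$g\in M[X,Y]$ be absolutely irreducible, and monic and separable of degree
$n$ in $Y$. For $b\in M$ denote by $R(b)$ the set of roots of $g(b,Y)$ in
$K_s$. Let $u_1,\dots,u_r\in M[T_1,\dots,T_r]$ be $M$-linearly independent
linear forms and let $S\subseteq K_s$ be finite.

Then there is $\bt\in K^r$ such that the elements $b_j=u_j(\bt)$ satisfy
$b_j\notin S$ and $|R(b_j)|=n$ for all $j$, and $\Gal(M)$ acts transitively
on $R(b_1)\times\dots\times R(b_r)$.
\end{lemma}

\begin{proof}
The $u_j$ are algebraically independent over $M$ and generate $M(\bT)$.
For each $j$ choose a root $z_j$ of $g(u_j,Y)$ in an algebraic closure of
$M(\bT)$. Let $F_j$ be the field generated over $M$ by $z_1,\dots,z_{j-1}$
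and the $u_l$ with $l\neq j$. Then $u_j$ is transcendental over $F_j$, and
$g$ is irreducible in $F_j[X,Y]$, being absolutely irreducible. By Gauss's
lemma, $g(u_j,Y)$ is irreducible over
$F_j(u_j)=M(\bT,z_1,\dots,z_{j-1})$. Hence $M(\bT,z_1,\dots,z_r)/M(\bT)$ is
separable of degree $n^r$. As $M$ is infinite, this extension has a
primitive element $z=\sum_j\lambda_jz_j$ with $\lambda_j\in M$.

Consider the polynomial
\begin{equation}\label{eq:h}
 h=\prod_{(y_1,\dots,y_r)}\Big(Z-\sum_{j=1}^r\lambda_jy_j\Big),
\end{equation}
where $y_j$ runs over the $n$ roots of $g(u_j,Y)$. By the theorem on
symmetric polynomials, the coefficients of $h$ are universal polynomials in
the $\lambda_j$ and the coefficients of the $g(u_j,Y)$. So $h\in M[\bT,Z]$,
and for each $\bt\in K^r$ the polynomial $h(\bt,Z)$ is given by
\eqref{eq:h} with $y_j$ running over the roots of $g(u_j(\bt),Y)$, counted
with multiplicity. Since $h$ has degree $n^r$ in $Z$ and vanishes at $z$, it
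is the minimal polynomial of $z$ over $M(\bT)$. In particular it is
irreducible and separable in $Z$.

Let $\bt$ be given by Proposition~\ref{prop:hilbert} for $h$ and
\[
 c=\disc_Z(h)\cdot\prod_{j=1}^r\prod_{s\in S\cap M}(u_j-s).
\]
Then $b_j\notin S$, and $h(\bt,Z)$ has $n^r$ distinct roots. Therefore each
$g(b_j,Y)$ is separable, and $(y_1,\dots,y_r)\mapsto\sum_j\lambda_jy_j$ is a
$\Gal(M)$-equivariant bijection from $R(b_1)\times\dots\times R(b_r)$ onto
the set of roots of $h(\bt,Z)$. The action on the latter set is transitive,
because $h(\bt,Z)$ is irreducible over $M$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\noindent
To put the $n$ roots of $g(a,Y)$ into one orbit of $\sK$, we arrange that
each of them is sent to one and the same element by a suitable conjugate of
$\sigma$.

\begin{lemma}\label{lem:main}
Let $E\subseteq K_s$ be a finite Galois extension of a Hilbertian field $K$.
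Let $g\in E[X,Y]$ be absolutely irreducible, and monic and separable of
degree $n$ in $Y$. Let $\alpha\in K_s$ satisfy $[E(\alpha):E]\geq n$, and
let $S\subseteq K_s$ be finite. Then almost all $\sigma\in\Gal(K)$ have the
following property: if $\alpha\in K_s\sK$, then there is
$a\in K(\alpha)\smallsetminus S$ such that $g(a,Y)$ is separable and all its
roots lie in one $\sK$-orbit.
\end{lemma}

\begin{proof}
Choose $\tau_1,\dots,\tau_n\in\Gal(E)$, with $\tau_1=1$, such that the
elements $\alpha_i=\tau_i\alpha$ are distinct, and put
$M=E(\alpha_1,\dots,\alpha_n)$. Let $B$ be the set of $\sigma\in\Gal(K)$
that lack the property. As $\Gal(M)$ has finite index in $\Gal(K)$, it is
enough to show that $B\cap\rho\Gal(M)$ is a null set for each $\rho\in B$.
Fix such a $\rho$. Then $\alpha$ lies in the Galois extension $K_s[\rho]_K$
of $K$, so $\rho$ fixes $\alpha_1,\dots,\alpha_n$.

Let $m\geq1$. Since the Vandermonde matrix $(\alpha_i^{l-1})_{i,l}$ is
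invertible, the $mn$ linear forms
\[
 u_{ki}=\sum_{l=1}^n\alpha_i^{l-1}T_{kl},
 \qquad 1\leq k\leq m,\quad 1\leq i\leq n,
\]
in the $mn$ variables $T_{kl}$ are linearly independent over $M$. Let
$\bt\in K^{mn}$ be given by Lemma~\ref{lem:spec}, and put
$a_k=u_{k1}(\bt)\in K(\alpha)\smallsetminus S$. Then
$u_{ki}(\bt)=\tau_ia_k$. So each $R(\tau_ia_k)$ has $n$ elements, each of
the sets
\[
 R_k=R(\tau_1a_k)\times\dots\times R(\tau_na_k)
\]
has $n^n$ elements, and $\Gal(M)$ acts transitively on
$R_1\times\dots\times R_m$.

Write $R(a_k)=\{y_{k1},\dots,y_{kn}\}$. Since $E/K$ is Galois and $\rho$
fixes $\alpha$ and $\alpha_i$, both $\tau_i$ and $\rho^{-1}\tau_i\rho$ lie
in $\Gal(E)$ and send $\alpha$ to $\alpha_i$. Hence both map $R(a_k)$ onto
$R(\tau_ia_k)$, so that
\[
 v_k=(\tau_i\,y_{ki})_{i=1}^n
 \qquad\mbox{and}\qquad
 w_k=(\rho^{-1}\tau_i\rho\,y_{k1})_{i=1}^n
\]
are elements of $R_k$.

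Let $\sigma=\rho\eta$ with $\eta\in\Gal(M)$, and suppose that
$\eta v_k=w_k$ for some $k$. Then
$\sigma\tau_i\,y_{ki}=\tau_i\rho\,y_{k1}$, that is,
\[
 (\tau_i^{-1}\sigma\tau_i)\,y_{ki}=\rho\,y_{k1},\qquad i=1,\dots,n.
\]
Thus every root of $g(a_k,Y)$ lies in the $\sK$-orbit of $\rho\,y_{k1}$, and
$\sigma\notin B$. By Lemma~\ref{lem:count} and the invariance of the Haar
measure, $B\cap\rho\Gal(M)$ is therefore contained in a set of measure at
most $(1-n^{-n})^m$. As $m$ is arbitrary, it is a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $K_s\bsK\subseteq K_s[\sigma_1]_K$, and the projection
$\bfsig\mapsto\sigma_1$ is measure preserving, so we may assume that $e=1$.
As $K_s$ is countable, there are only countably many quadruples
$(E,g,\alpha,S)$ as in Lemma~\ref{lem:main}. Hence almost all
$\sigma\in\Gal(K)$ have the property stated there for all quadruples
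simultaneously. Fix such a $\sigma$ and a field
$K\subseteq P\subseteq K_s\sK$. Then $\sK\leq\Gal(P)$. If $P/K$ is finite,
then $P$ is Hilbertian by Proposition~\ref{prop:hilbert}, so assume that
$P/K$ is infinite.

Let $f\in P[X,Y]$ be irreducible, and monic and separable in $Y$. Let
$S\subseteq P$ be any finite set that contains the zeros of $\disc_Y(f)$ in
$P$. We have to find $a\in P\smallsetminus S$ such that $f(a,Y)$ is
irreducible over $P$.

Let $g$ be an irreducible factor of $f$ over the algebraic closure $\bar K$,
scaled to be monic in $Y$, and let $n=\deg_Yg$. Then $g$ is separable in
$Y$. Its coefficients as a polynomial in $Y$ are symmetric functions of some
of the roots of $f$, hence separable over $K_s(X)$. They also lie in the
purely inseparable extension $\bar K(X)$ of $K_s(X)$, so $g\in K_s[X,Y]$.
The product of the distinct $\Gal(P)$-conjugates of $g$ lies in $P[X,Y]$ and
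divides $f$. As $f$ is irreducible and monic in $Y$, this gives
\begin{equation}\label{eq:f}
 f=(\gamma_1g)\cdots(\gamma_dg)
 \qquad\mbox{for some }\gamma_1,\dots,\gamma_d\in\Gal(P).
\end{equation}

Choose a finite Galois extension $E/K$ with $g\in E[X,Y]$. Since $P/K$ is
infinite and separable, the primitive element theorem gives $\alpha\in P$
with $[K(\alpha):K]\geq n[E:K]$, and then $[E(\alpha):E]\geq n$. By the
choice of $\sigma$ there is
$a\in K(\alpha)\smallsetminus S\subseteq P\smallsetminus S$ such that all
roots of $g(a,Y)$ lie in one orbit of $\sK$, hence in one orbit of
$\Gal(P)$. The $\gamma_j$ fix $a$, so by \eqref{eq:f} every root of $f(a,Y)$
is the image of a root of $g(a,Y)$ under some $\gamma_j$. Thus $\Gal(P)$
acts transitively on the roots of $f(a,Y)$. These roots are simple because
$a\notin S$, so $f(a,Y)$ is irreducible over $P$.
\end{proof}

\begin{remark}
The element $\alpha$, and with it $a$, can be taken from any prescribed
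infinite subextension $P_0$ of $P/K$. So $f(a,Y)$ is irreducible over $P$
for infinitely many $a\in P_0$. For $P=K_s\bsK$, compare the remark after
\cite[Proposition~6.2]{BF}.
\end{remark}

\end{document}
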